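\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform counting and dimension theory on surfaces]{Uniform counting bounds and equilibrium measures via dimension theory for smooth surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
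Let $f$ be a transitive $C^\infty$ surface diffeomorphism with topological entropy $h>0$. We prove that at every scale, $f$ has at most $Ce^{nh}$ distinguishable orbit segments of length $n$. The analogous bound holds for every H\"older potential whose equilibrium measure is unique and has positive entropy. We use this to determine how far Climenhaga's Hausdorff-type construction of equilibrium measures extends beyond uniform hyperbolicity on surfaces. For the zero potential it produces the measure of maximal entropy if $f$ is expansive on a set of full measure, and otherwise it vanishes identically. Both cases occur.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

For a uniformly hyperbolic system, an equilibrium measure can be defined in the same way as a Hausdorff measure, with Bowen balls of a fixed radius in place of metric balls. This was shown on unstable leaves in \cite{CPZ}, and on the whole hyperbolic set by Climenhaga \cite{Cli}, who asked whether the approach extends to non-uniform hyperbolicity. He pointed out that one would first need uniform counting bounds, which in the uniform setting come from the specification property.

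We prove these bounds for smooth surface diffeomorphisms, and answer the question for their measures of maximal entropy. Let $f$ be a diffeomorphism of a closed surface $M$. Write $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, and call a set \emph{$(n,r)$-separated} if its points are at mutual $d_n$-distance at least $r$. The two-sided Bowen balls are
\[
B_{s,t}(x,r)=\{y\in M: d(f^ix,f^iy)<r\text{ for }-s\le i<t\}.
\]
With $h=\htop(f)$, the discrete-time form of the measure in \cite{Cli} is
\begin{equation}\label{eqn:m0}
m_r(Y)=\lim_{N\to\infty}\inf\Big\{\sum_k e^{-(s_k+t_k)h}: Y\subset\bigcup_kB_{s_k,t_k}(x_k,r),\ s_k,t_k\ge N\Big\}.
\end{equation}
We say that $f$ is \emph{expansive $\mu$-almost everywhere} if there are $\eps>0$ and a Borel set of full $\mu$-measure in which any two distinct points satisfy $\sup_{n\in\ZZ}d(f^nx,f^ny)>\eps$.

\begin{theorem}\label{thm:intro}
Let $f$ be a topologically transitive $C^\infty$ diffeomorphism of a closed surface with $h=\htop(f)>0$, and let $\mu$ be its measure of maximal entropy.
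\begin{enumerate}
\item For every $r>0$ there is $C$ such that every $(n,r)$-separated subset of $M$ has at most $Ce^{nh}$ points.
\item If $f$ is expansive $\mu$-almost everywhere, then for every small $r$ there is $c\in(0,\infty)$ such that $m_r(Y)=c\mu(Y)$ for all Borel $Y\subset M$.
\item Otherwise $m_r(M)=0$ for every $r>0$.
\end{enumerate}
\end{theorem}

No hyperbolicity is assumed, and the statements concern all orbits, including those to which Pesin theory does not apply. Versions for H\"older potentials, and examples of both cases, are in \S\ref{sec:results}.

\subsection{History and related results}

\subsubsection{Counting through specification}
Bowen \cite{Bow} proved uniform counting bounds for expansive systems with specification. Climenhaga and Thompson \cite{CT} showed that it suffices to have specification after removing from each orbit segment a prefix and a suffix belonging to collections of smaller pressure. We follow their scheme; the work is to show that such a decomposition exists. Counting bounds also underlie the constructions of leaf measures by Climenhaga and Day for Sinai billiards \cite{CD}, and by Buzzi, Shi, Yang, and Yang for expanding foliations \cite{BSYY}.

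\subsubsection{Surface diffeomorphisms}
Sarig \cite{Sar} constructed countable Markov partitions and deduced lower bounds of order $e^{nh}$ for periodic points. Buzzi, Crovisier, and Sarig proved that $\mu$ in Theorem \ref{thm:intro} is unique \cite{BCS1}, that ergodic measures with entropy close to $h$ have exponents close to those of $\mu$ \cite{BCS2}, and that $f$ is strongly positively recurrent \cite{BCS3}. These results concern invariant measures or coded orbits. They do not directly count finite orbit segments, since a family of segments along which expansion is undone near tangencies need not close up into an invariant set. To the best of our knowledge, the upper bound previously available in Theorem \ref{thm:intro}(1) was $e^{nh+o(n)}$.

Our main estimate, Theorem \ref{thm:ld}, is an analogue of the result of \cite{BCS2} for arbitrary orbit segments. Its mechanism is that stretches of an orbit without expansion contribute almost nothing to Yomdin's count of reparametrizations. This idea is due to Buzzi, Crovisier, and Sarig \cite{BCS2} and to Burguet \cite{Bur}, who apply it to curves. We apply it to two-dimensional charts, after a stopping time argument that makes them almost one-dimensional.

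\subsubsection{What is not proved here}
The question in \cite{Cli} is broader than our answer. We do not treat flows, systems with singularities, or higher dimensions. Nor do we treat SRB measures, whose potential is not continuous in this generality.

\subsection*{Outline of the paper}
Definitions and the tools from Yomdin theory are in \S\ref{sec:def}. The results are stated in \S\ref{sec:results} and proved in \S\ref{sec:pf}.

\section{Background definitions}\label{sec:def}

\subsection{Standing assumptions}\label{sec:standing}
Throughout, $f$ is a $C^\infty$ diffeomorphism of a closed Riemannian surface $M$, and $\ph$ is a H\"older function on $M$. We assume that
\begin{center}
\emph{$\ph$ has a unique equilibrium measure $\mu$, and $h:=h_\mu(f)>0$.}
\end{center}
By \cite{BCS1}, this holds when $f$ is transitive and $\sup\ph-\inf\ph<\htop(f)$. We subtract a constant so that the topological pressure of $\ph$ is zero. Then $\int\ph\,d\mu=-h$, and the measure of maximal entropy corresponds to the constant potential $\ph=-h$.

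The measure $\mu$ is ergodic. By Ruelle's inequality its exponents satisfy $\lambda^-\le-h<h\le\lambda^+$. Put $\Lambda=\log\max(\|Df\|,\|Df^{-1}\|)$, and let $s_1(x,n)\ge s_2(x,n)$ be the singular values of $Df^n_x$.

\subsection{Partition sums}
Write $S_n\ph=\sum_{i<n}\ph\circ f^i$ and $w_n(V)=\sup_Ve^{S_n\ph}$. Given $Y\subset M$, let
\[
Z_n(Y,r)=\inf\sum_Vw_n(V),
\]
where the infimum is over finite covers of $Y$ by sets $V$ of $d_n$-diameter less than $r$. Intersecting covers gives
\begin{equation}\label{eqn:sub}
Z_{n+k}(Y\cap f^{-n}Y',r)\le Z_n(Y,r)\,Z_k(Y',r).
\end{equation}
If $E\subset Y$ is $(n,r)$-separated, then $\sum_Ee^{S_n\ph}\le Z_n(Y,r)$. Conversely, a compact set $Y$ contains an $(n,r/3)$-separated set $E$ with
\begin{equation}\label{eqn:greedy}
Z_n(Y,r)\le\sum_Ee^{S_n\ph}.
\end{equation}
To obtain $E$, repeatedly choose a remaining point at which $S_n\ph$ is largest, and delete the open $d_n$-ball of radius $r/3$ around it. As the pressure is zero, \eqref{eqn:greedy} gives
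\begin{equation}\label{eqn:subexp}
Z_n(M,r)\le C(r,\eps)e^{\eps n}\quad\text{for every }\eps>0.
\end{equation}

We identify $(x,n)\in M\times\NN$ with the orbit segment from $x$ to $f^nx$. For $\CCC\subset M\times\NN$, put $\CCC_n=\{x:(x,n)\in\CCC\}$.

\begin{definition}
A collection $\CCC$ is \emph{negligible} at scale $r$ if $Z_n(\CCC_n,r)$ tends to zero exponentially fast.
\end{definition}

\subsection{Carath\'eodory measures}
Following Pesin and Pitskel' \cite{PP} and the two-sided construction in \cite{Cli}, define
\begin{equation}\label{eqn:m}
m_r(Y)=\lim_{N\to\infty}\inf\sum_kw_{s_k+t_k}(f^{-s_k}V_k).
\end{equation}
The infimum is over countable covers of $Y$ by sets $V_k\subset B_{s_k,t_k}(x_k,r)$ with $s_k,t_k\ge N$. For constant $\ph$ this is exactly \eqref{eqn:m0}. For other potentials we use the supremum over $V_k$, whereas \cite{Cli} evaluates at the center of the ball. The outer measure $m_r$ is $f$-invariant, because $fB_{s,t}(x,r)=B_{s+1,t-1}(fx,r)$.

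\subsection{Reparametrizations}\label{sec:yomdin}
Embed $M$ isometrically in a Euclidean space. For a map on $Q=[0,1]^2$, let $\|\cdot\|_q$ be the supremum of the norms of its derivatives of orders $1,\dots,q$. A \emph{$q$-chart} is a map $\sigma\colon Q\to M$ with $\|\sigma\|_q\le1$. A \emph{$k$-step refinement} of $\sigma$ is a map $\theta\colon Q\to Q$ such that
\[
\|D\theta\|\le1,\qquad \|D(f^i\sigma\theta)\|\le1\ \ (0\le i\le k),\qquad \|f^k\sigma\theta\|_q\le1.
\]
We use two results of Yomdin and Gromov \cite{Yom,Gro}; see also \cite{Buz,Bur0}.

\begin{theorem}[Algebraic lemma]\label{thm:alg}
A compact semialgebraic set of dimension at most two in a cube is the union of the images of boundedly many maps on $Q$ with $\|\cdot\|_q\le1$. The bound depends only on $q$, the cube, and the number and degrees of the defining polynomials.
\end{theorem}

\begin{theorem}[Yomdin]\label{thm:yom}
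Given $\eps>0$, for every large $q$ there are $\rho,C>0$ with the following property. If $\sigma$ is a $q$-chart and $V$ has $d_k$-diameter less than $\rho$, then $\sigma^{-1}V$ is covered by the images of at most $Ce^{\eps k}$ $k$-step refinements of $\sigma$.
\end{theorem}

\section{Main results}\label{sec:results}

The assumptions of \S\ref{sec:standing} are in force throughout.

\subsection{Hyperbolicity of orbit segments}
Call $(x,n)$ \emph{$\delta$-regular} if
\[
|\log s_1(x,n)-\lambda^+n|\le\delta n\quad\text{and}\quad|\log s_2(x,n)-\lambda^-n|\le\delta n.
\]

\begin{theorem}\label{thm:ld}
For every $\delta>0$, the collection of orbit segments that are not $\delta$-regular is negligible at every scale.
\end{theorem}

\subsection{Uniform counting bounds}
Consider the weighted metric
\[
D_n(x,y)=\max_{0\le i\le n}e^{\frac h2\min(i,n-i)}d(f^ix,f^iy)\ \ge\ d_n(x,y).
\]

\begin{theorem}\label{thm:count}
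For every $r>0$ there are collections $\PPP,\GGG\subset M\times\NN$, a compact set $P$ with $\mu(P)>3/4$, and a constant $C$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every orbit segment consists of a segment in $\PPP$, followed by one in $\GGG$, followed by one in $\PPP$. Any of the three may be empty.
\item $\PPP$ is negligible at scale $r$.
\item For every $n$, the set $\GGG_n$ contains $P\cap f^{-n}P$, and it has a cover by sets $V$ of $D_n$-diameter less than $r$ with $\sum_Vw_n(V)\le C$.
\end{enumerate}
Consequently $\sup_nZ_n(M,r)<\infty$.
\end{theorem}

\begin{remark}
Uniqueness of $\mu$ cannot be dropped. Two mixing horseshoes of entropy $h$ joined by a transverse heteroclinic orbit produce on the order of $ne^{nh}$ separated segments, since the transition can occur at any time.
\end{remark}

\subsection{The two-sided measure}

\begin{theorem}\label{thm:measure}
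For every $r>0$ there is $C$ such that $m_r\le C\mu$ on Borel sets. Moreover, exactly one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item For every $r>0$, $Z_n(M,r)$ tends to zero exponentially fast, and $m_r(M)=0$.
\item There are $r_1,C_1>0$ such that
\begin{equation}\label{eqn:gibbs}
\mu(V)\le C_1w_n(V)
\end{equation}
for all $n$ and all Borel sets $V$ of $d_n$-diameter less than $r_1$. In this case $m_r\ge\mu/C_1$ for every $r<r_1/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:expansive}
If $f$ is expansive $\mu$-almost everywhere, then \textup{(II)} holds, and for every small $r$ the restriction of $m_r$ to Borel sets is a positive finite multiple of $\mu$. Conversely, if $\ph$ is constant and \textup{(II)} holds, then $f$ is expansive $\mu$-almost everywhere.
\end{theorem}

Theorem \ref{thm:intro} follows from Theorems \ref{thm:count}, \ref{thm:measure}, and \ref{thm:expansive}.

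\subsection{Examples}
Katok's map of the torus \cite{Kat79} is non-uniformly hyperbolic and expansive, so $m_r$ gives its measure of maximal entropy.

Katok's smooth map of the sphere \cite{Kat79,GK} is topologically conjugate to the quotient of a hyperbolic toral automorphism by $x\mapsto-x$. In eigencoordinates near the origin, the reflection $(u,s)\mapsto(u,-s)\sim(-u,s)$ preserves the measure of maximal entropy. In the quotient, the orbits of a point and its reflection stay within $2\max(|u|,|s|)$ of each other. Thus this map is not expansive almost everywhere, and $m_r=0$.

The same happens when a stable manifold cuts smaller and smaller caps off a fold in an unstable manifold.

\begin{corollary}\label{cor:twins}
Let $\ph$ be constant, and let $p$ be a periodic saddle homoclinically related to $\mu$ in the sense of \cite{BCS1}. Suppose that for every $r>0$ there are two distinct transverse intersection points of $W^s(p)$ and $W^u(p)$ whose orbits remain $r$-close at all times. Then \textup{(I)} holds.
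\end{corollary}

\section{Proofs}\label{sec:pf}

In \S\S\ref{sec:negl}--\ref{sec:count-pf} we fix a scale $r>0$, and negligible means negligible at this scale. The letters $C,c$ denote positive constants that do not depend on the orbit segments under consideration.

\subsection{Negligible collections}\label{sec:negl}

\begin{lemma}\label{lem:birk}
If $\psi$ is bounded and upper semicontinuous and $a>\int\psi\,d\mu$, then $\CCC=\{(x,n):S_n\psi(x)\ge an\}$ is negligible.
\end{lemma}
\begin{proof}
Otherwise \eqref{eqn:greedy} gives, along a subsequence, $(n,r/3)$-separated sets $E_n\subset\CCC_n$ with $\sum_{E_n}e^{S_n\ph}\ge e^{-o(n)}$. Let $\nu_n$ be the probability measure on $E_n$ proportional to $e^{S_n\ph}$. By Misiurewicz's proof of the variational principle \cite[Theorem 9.10]{Wal}, every limit point of $\frac1n\sum_{i<n}f^i_*\nu_n$ is an equilibrium measure, and so equals $\mu$. But it gives $\psi$ an integral of at least $a$.
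\end{proof}

\begin{lemma}\label{lem:density}
Let $\CCC$ be negligible and $\beta>0$. For every large $L$, the following collection is negligible: all $(x,n)$ containing non-overlapping subsegments from $\CCC$, each of length at least $L$, whose total length is at least $\beta n$.
\end{lemma}
\begin{proof}
There is $c>0$ with $Z_k(\CCC_k,r)\le e^{-ck}$ for all large $k$. Apply \eqref{eqn:sub}, using \eqref{eqn:subexp} with $\eps=c\beta/2$ on the gaps. The segments with prescribed positions of the subsegments contribute at most $C^{1+n/L}e^{-c\beta n/2}$, where $C$ is independent of $L$. There are at most $n/L$ subsegments, so the number of choices of positions has an exponential growth rate that tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Reparametrizing without expansion}
When the derivative stays bounded, Theorem \ref{thm:yom} holds without restricting to a single Bowen ball.

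\begin{lemma}\label{lem:neutral}
Given $\eps>0$, for every large $q$ there is $C$ such that for every $q$-chart $\sigma$, every $k$, and every $A\ge1$, the set
\[
Y=\{z\in Q:\|D_z(f^i\sigma)\|\le A\text{ for }0\le i\le k\}
\]
is covered by the images of at most $CA^2e^{\eps k}$ $k$-step refinements of $\sigma$.
\end{lemma}
\begin{proof}
Take $q>4\Lambda/\eps$, and let $p$ be a large integer. By the chain rule, if $\rho>0$ is small enough in terms of $p$ and $q$, then $\|\sigma\|_q\le\rho$ implies
\begin{equation}\label{eqn:chain}
\|f^i\sigma\|_q\le2\rho e^{\Lambda p}\le1\qquad(0\le i\le p).
\end{equation}
After cutting $Q$ into $O(A^2\rho^{-2})$ squares and rescaling, we may assume that $\|\sigma\|_q\le\rho$ and replace $A$ by $\rho$ in the definition of $Y$.

Cut $Q$ further into $C_qe^{2\Lambda p/q}$ equal squares. On each of them, after rescaling, Taylor's theorem gives $\rho^{-1}f^p\sigma=T+R$, where $T$ is a polynomial map of degree less than $q$ and $\|R\|_q\le1$. The points of $Y$ lie in the semialgebraic set $\{\|DT\|\le2\}$. Apply Theorem \ref{thm:alg} to the graph of $DT$ over this set. We obtain at most $C_q$ maps $\theta$ covering the set, such that $\theta$ and $DT\circ\theta$ are bounded together with their derivatives up to order $q$. Since $D(T\circ\theta)=(DT\circ\theta)D\theta$, we get $\|f^p\sigma\theta\|_q\le C_q\rho$. One more subdivision into $C_q$ squares reduces this bound to $\rho$.

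All these reparametrizations have $\|D\theta\|\le1$, so they preserve the bounds on first derivatives. We may therefore repeat the procedure with $f^p\sigma\theta$ in place of $\sigma$. Each block of $p$ iterates multiplies the number of maps by at most $C_q'e^{2\Lambda p/q}$, which is less than $e^{\eps p}$ for large $p$. The intermediate times, and the last incomplete block, are covered by \eqref{eqn:chain}.
\end{proof}

\subsection{Regular segments: proof of Theorem \ref{thm:ld}}
The statement is unchanged on replacing $f$ by $f^{-1}$, so we assume $\lambda^++\lambda^-\le0$. Write $\lambda=\lambda^+$ and $u(x,n)=\log s_1(x,n)$.

Deviations of $\log(s_1s_2)=S_n\log|\det Df|$ are negligible by Lemma \ref{lem:birk}. So are upward deviations of $u$, because
\[
u(x,n)\le\frac1k\sum_{i<n}u(f^ix,k)+C_k\quad\text{and}\quad\frac1k\int u(\cdot,k)\,d\mu\to\lambda.
\]
It remains to prove that for $0<\delta<\lambda/2$,
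\begin{equation}\label{eqn:low}
\{(x,n):u(x,n)\le(\lambda-2\delta)n\}\text{ is negligible.}
\end{equation}
Put $\beta=\delta/(16\Lambda)$. For $K\in\NN$, let $\SSS^K$ be the collection of segments $(x,n)$ with $n>K$ such that
\[
u(x,i)>(\lambda-\delta)i\quad(K\le i<n),\qquad u(x,n)\le(\lambda-\delta)n.
\]

\begin{lemma}\label{lem:stopped}
For every $K$, the collection $\SSS^K$ is negligible.
\end{lemma}
\begin{proof}
Put $\eps=\beta h/8$, and fix $q$ for which Theorem \ref{thm:yom} and Lemma \ref{lem:neutral} both hold.

\emph{Step 1: an open set of large measure.} For $A\ge1$ and $L\in\NN$, put $l=\lfloor\delta L/(4\Lambda)\rfloor$. Let $O$ be the set of points $y$ such that $S_l\ph(y)<-hl/2$ and, for all unit vectors $v\in T_yM$,
\[
|Df^Lv|\le e^{(\lambda-\delta/2)L}\quad\Longrightarrow\quad|Df^jv|<A\text{ for }0\le j\le l.
\]
This set is open, by compactness of the unit circle. At an Oseledets regular point $y$, write $v=ae^u+a'e^s$ in terms of unit unstable and stable vectors. Then $|a'Df^je^s|\le C(y)$ for all $j\ge0$. For large $L$, the hypothesis above forces $|a|\le e^{-\delta L/3}$, so that $|Df^jv|\le1+C(y)$ for $j\le l$. Together with Birkhoff's theorem, this lets us fix $A$ so that $\mu(O)>1-\beta$ for all large $L$. We choose $L$ at the end of the proof.

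\emph{Step 2: many blocks without expansion.} By Lemma \ref{lem:birk}, \eqref{eqn:sub}, and \eqref{eqn:subexp}, after discarding a negligible collection we may assume that $(x,n)\in\SSS^K$ satisfies
\[
\#\{i<n:f^ix\notin O\}\le\beta n,\qquad|\det Df^i_x|\le e^{\lambda i/4}\quad(\beta n\le i\le n).
\]
For large $n$, the definition of $\SSS^K$ then gives
\begin{equation}\label{eqn:thin}
s_2(x,i)\le e^{-\lambda i/4}\le e^{-\Lambda l}\qquad(\beta n\le i<n).
\end{equation}

The increments $u(x,i+L)-u(x,i)$, for $0\le i<n$, are each at least $-\Lambda L$, and their sum is at most $L(\lambda-\delta)n+2\Lambda L^2$. Hence the proportion of them that are at most $(\lambda-\delta/2)L$ is at least $\delta/(4\Lambda)-o(1)\ge3\beta$. At least $\beta n$ of the corresponding times also satisfy $i\ge\beta n$ and $f^ix\in O$. Call these times \emph{neutral}.

Let $i$ be neutral, and let $\xi$ be a unit vector along the long axis of the image of the unit disc under $Df^i_x$. Then $|Df^L\xi|\le e^{u(x,i+L)-u(x,i)}$, so $|Df^j\xi|<A$ for $j\le l$. If $v\in T_xM$ and $|v|\le1$, the component of $Df^iv$ orthogonal to $\xi$ has length at most $s_2(x,i)$. By \eqref{eqn:thin},
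\begin{equation}\label{eqn:neutral}
|v|\le1,\ |Df^iv|\le1\quad\Longrightarrow\quad|Df^{i+j}v|\le A+1\quad(0\le j\le l).
\end{equation}
We can choose $b=\lfloor\beta n/l\rfloor-1$ non-overlapping blocks $[i,i+l]\subset[0,n]$ that start at neutral times.

\emph{Step 3: counting.} Fix the positions of these $b$ blocks, and let $Y$ be the set of points as above for which every one of them starts at a neutral time. We move from time $0$ to time $n$, one block or gap at a time. At time $i$ we have finitely many pairs $(\sigma,V)$ such that
\begin{itemize}
\item the sets $V\subset Y\cap\sigma(Q)$ cover $Y$;
\item $\|D(f^j\sigma)\|\le1$ for $0\le j\le i$, and $f^i\sigma$ is a $q$-chart.
\end{itemize}
We start with a finite cover of $M$ by $q$-charts, and keep track of the total weight $\sum w_i(V)$.

Across a gap of length $k$, intersect each $V$ with the $f^i$-preimages of the members of a nearly optimal cover for $Z_k(M,\rho)$, and apply Theorem \ref{thm:yom} to $f^i\sigma$. By \eqref{eqn:subexp}, the total weight is multiplied by at most $Ce^{2\eps k}$.

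Across a block, apply \eqref{eqn:neutral} to the images of unit vectors under $D\sigma$. It shows that Lemma \ref{lem:neutral}, applied to $f^i\sigma$ with the constant $A+1$, covers $\sigma^{-1}V$. Since $f^iV\subset O$, the total weight is multiplied by at most $Ce^{\eps l-hl/2}$.

The constant $C$ depends on $A$ but not on $L$. At time $n$, each $\sigma(Q)$ splits into $O(r^{-2})$ sets of $d_n$-diameter less than $r$. Summing over the positions of the blocks, we bound the partition sum of the segments under consideration by
\[
\binom nbC^{2b+2}\exp\big(2\eps n-hbl/2\big).
\]
The exponential growth rate of this expression is at most
\[
\frac\beta l\log\frac{eC^2l}{\beta}-\frac{\beta h}4,
\]
which is negative when $L$, and hence $l$, is large.
\end{proof}

We now prove \eqref{eqn:low}. For $K<L\le\infty$, let $F_L$ be the set of points $y$ for which there are integers $a\le0<a'$ with
\[
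K\le a'-a<L\quad\text{and}\quad u(f^ay,a'-a)\le(\lambda-\delta)(a'-a).
\]
By Birkhoff's theorem for $\log\|Df|_{E^u}\|$, applied in both directions of time, we can fix $K$ so that $\mu(F_\infty)<\beta$. Then fix $L>K$ as in Lemma \ref{lem:density} for $\SSS^K$ and $\beta$. The set $F_L\subset F_\infty$ is closed.

Let $(x,n)$ be a long segment as in \eqref{eqn:low}. Repeatedly remove from it the shortest initial subsegment $(y,k)$ with $k\ge K$ and $u(y,k)\le(\lambda-\delta)k$, for as long as one exists. Let $a$ be the total length removed. Either $n-a<K$, or
\[
(\lambda-2\delta)n\ge u(x,n)\ge(\lambda-\delta)(n-a)-\Lambda a.
\]
In both cases $a\ge\delta n/(2\Lambda)\ge2\beta n$. The removed pieces of length at least $L$ belong to $\SSS^K$, and the shorter ones consist of points of $F_L$. One of these two kinds has total length at least $\beta n$. The first possibility is negligible by Lemma \ref{lem:density}, and the second by Lemma \ref{lem:birk}. This proves Theorem \ref{thm:ld}. \qed

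\subsection{Uniform counting: proof of Theorem \ref{thm:count}}\label{sec:count-pf}

Put $\delta=h/100$; regular now means $\delta$-regular. Choose $L$ so large that:
\begin{itemize}
\item Lemma \ref{lem:density} applies to the irregular segments with $\beta=1/2$;
\item there is a compact set $P$ of Oseledets regular points, with $\mu(P)>3/4$, such that $(p,n)$ and $(f^{-n}p,n)$ are regular for all $p\in P$ and $n\ge L$.
\end{itemize}
We may assume that the Oseledets splitting is continuous on $P$, and that $P$ is the support of $\mu|_P$. Call a segment \emph{balanced} if all its initial and final subsegments of length at least $L$ are regular. Segments with both ends in $P$ are balanced.

\subsubsection{Shadowing}
The next lemma is a version of Katok's shadowing lemma \cite{Kat80}. We give the proof because our segments need not extend to hyperbolic orbits.

\begin{lemma}\label{lem:shadow}
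For every small $\rho>0$ there are $\eta>0$ and $n_0$ with the following property. Let $(y_k,n_k)_{k\in\ZZ}$ be balanced segments with $n_k\ge n_0$, such that for each $k$, the points $f^{n_k}y_k$ and $y_{k+1}$ are within $\eta$ of a common point of $P$. Then there are points $z_k$ with $z_{k+1}=f^{n_k}z_k$ and $D_{n_k}(y_k,z_k)\le\rho$.
\end{lemma}
\begin{proof}
Below, $o(1)$ refers to $\eta\to0$ and $n_0\to\infty$, and the constants are independent of $\rho,\eta,n_0$.

Let $(x,n)$ be one of the segments, with ends near $p,p'\in P$. Let $v_i$ be a unit vector most contracted by $Df^i_x$. Since $|Df^iv_{i+1}|\le e^{2\Lambda}s_2(x,i)$, the lines through $v_i$ and $v_{i+1}$ make an angle at most $Cs_2(x,i)/s_1(x,i)$. Therefore
\begin{equation}\label{eqn:angle}
\angle(v_i,v_n)\le Ce^{(\lambda^--\lambda^++2\delta)i}\qquad(i\le n).
\end{equation}
The same estimate holds at $p$, with $E^s(p)$ in place of $v_n$. For fixed large $i$, the line through $v_i$ depends continuously on $x$, so the line through $v_n$ is within $o(1)$ of $E^s(p)$. Likewise, the direction most contracted by $Df^{-n}$ at $f^nx$ is within $o(1)$ of $E^u(p')$.

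Let $E^u_0$ be the parallel transport of $E^u(p)$ to $x$, and $E^s_n$ that of $E^s(p')$ to $f^nx$. Extend both invariantly along the segment. Then $E^s_0$ makes an angle at most $Cs_2(x,n)/s_1(x,n)$ with $v_n$, so \eqref{eqn:angle} also holds with $E^s_0$ in place of $v_n$. For unit vectors $e^{s}\in E^{s}_0$ and $e^u\in E^u_0$, this gives
\begin{gather*}
s_2(x,i)\le|Df^ie^s|\le Ce^{(\lambda^-+3\delta)i},\qquad|Df^ie^u|\le s_1(x,i),\\
|Df^ie^s|\,|Df^ie^u|\sin\angle(E^s_i,E^u_i)\ge c\,s_1(x,i)s_2(x,i).
\end{gather*}
It follows that $\sin\angle(E^s_i,E^u_i)\ge ce^{-4\delta i}$ and $|Df^ie^u|\ge ce^{(\lambda^+-5\delta)i}$. The corresponding estimates hold from the other end of the segment. Writing $t_i=\min(i,n-i)$, we conclude that the projections of the splitting at time $i$ have norm at most $Ce^{4\delta t_i}$, and that within the segment
\begin{equation}\label{eqn:tempered}
\|Df^k|_{E^s_i}\|,\ \|Df^{-k}|_{E^u_i}\|\le Ce^{6\delta t_i}e^{-(h-6\delta)k}\qquad(k\ge0).
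\end{equation}
At each junction, the splittings of the two segments agree up to $o(1)$.

Concatenate the segments into a pseudo-orbit $(x_i)_{i\in\ZZ}$, and let $t_i$ be the distance from $i$ to the nearest junction. In exponential coordinates at $x_i$ and $x_{i+1}$, write $f$ as $v\mapsto A_iv+R_i(v)$. Here $A_i=Df_{x_i}$, except at the last step of each segment, where we modify $A_i$ by $o(1)$ so that it preserves the splittings.

Let $G(j,i)$ be the Green function of the sequence $(A_i)$: it propagates the stable component forward for $j\ge i$, and minus the unstable component backward for $j<i$. When $n_0$ is large, the constants arising from complete segments are absorbed in the exponent, and \eqref{eqn:tempered} gives
\[
\|G(j,i)\|\le Ce^{0.1ht_i}e^{-0.9h|j-i|}.
\]
Equip sequences with the norm $\|v\|=\sup_ie^{ht_i/2}|v_i|$. On the ball of radius $\rho/2$ we have
\[
|R_i(0)|\le o(1)e^{-ht_i},\qquad|R_i(v_i)-R_i(v_i')|\le(C\rho+o(1))e^{-ht_i}\|v-v'\|.
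\]
Also $\sum_ie^{-0.9h(t_i+|j-i|)}\le Ce^{-ht_j/2}$. Hence, for small $\rho$ and suitable $\eta,n_0$, the map
\[
v\mapsto\Big(\sum_iG(j,i+1)R_i(v_i)\Big)_{j\in\ZZ}
\]
is a contraction of this ball. Its fixed point is the required orbit, provided also $2\eta\le\rho/2$.
\end{proof}

\subsubsection{The decomposition}
Fix a small $\rho<r/6$, and let $\eta,n_0$ be given by Lemma \ref{lem:shadow}. Cover $P$ by finitely many open balls $U_1,\dots,U_J$ of radius $\eta$ centered in $P$, and let $U$ be their union. Let $\GGG$ be the collection of balanced segments with both ends in $U$. Then $\GGG_n\supset P\cap f^{-n}P$.

Given any segment, repeatedly remove from its left end either an irregular subsegment of length at least $L$, or a single step starting outside $U$. When this is no longer possible, do the same from the right, removing long irregular subsegments and single steps ending outside $U$. What remains is empty or belongs to $\GGG$. Let $\PPP$ consist of all prefixes and suffixes removed in this way. This gives (a).

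In a segment of $\PPP$, at least half of the length comes from long irregular pieces, or at least half comes from single steps. The first case is negligible by Theorem \ref{thm:ld} and the choice of $L$. The second is negligible by Lemma \ref{lem:birk}, since $M\setminus U$ is closed and has measure less than $1/4$. This gives (b).

For (c), we may assume $n\ge n_0$ and treat each set $\GGG_n\cap U_a\cap f^{-n}U_b$ separately. Let $E$ be a maximal subset of it whose points are at mutual $D_n$-distance at least $3\rho$. By ergodicity there is a segment of some length $k\ge n_0$, independent of $n$, from $P\cap U_b$ to $P\cap U_a$.

Given a word in $E^N$, join its segments using this connector, repeat periodically, and apply Lemma \ref{lem:shadow}. Distinct words give $(N(n+k),\rho e^{-hn})$-separated points. Since $\ph$ is H\"older, $S_n\ph$ varies by at most a constant, independent of $n$, on sets of $D_n$-diameter at most $r$. So the sum of $e^{S_{N(n+k)}\ph}$ over these points is at least
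\[
\Big(c\sum_Ee^{S_n\ph}\Big)^N,
\]
with $c$ independent of $n$ and $N$. Let $N\to\infty$ with $n$ fixed. As the pressure is zero, we get $\sum_Ee^{S_n\ph}\le1/c$. The $D_n$-balls of radius $3\rho$ centered in $E$ form the cover required in (c).

Finally, with the convention $Z_0=1$, properties (a)--(c) and \eqref{eqn:sub} give
\[
Z_n(M,r)\le C\Big(\sum_{i\ge0}Z_i(\PPP_i,r)\Big)^2<\infty.
\]
This proves Theorem \ref{thm:count}. \qed

\subsection{The two-sided measure: proof of Theorem \ref{thm:measure}}

\subsubsection{Domination by $\mu$}
Define $m_{r,\rho}$ as in \eqref{eqn:m}, with the extra requirement $\diam V_k\le\rho$, and put $\tilde m=\lim_{\rho\to0}m_{r,\rho}\ge m_r$. This is a metric outer measure, hence a Borel measure. It is invariant by uniform continuity of $f^{\pm1}$.

To see that $\tilde m$ is finite, decompose each segment $(f^{-N}x,2N)$ as in Theorem \ref{thm:count}. Intersecting the covers of the three parts gives a cover of $M$ that is admissible in \eqref{eqn:m} with $s_k=t_k=N$, and whose total weight is bounded independently of $N$. If the prefix and suffix both have length at most $N/2$, the corresponding sets have diameter at most $re^{-hN/4}$, by the definition of $D_n$. The other sets have exponentially small total weight, and this remains true after cutting each of them into $O(\rho^{-2})$ pieces of diameter at most $\rho$. Thus $m_{r,\rho}(M)$ is bounded independently of $\rho$.

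Suppose $\tilde m\neq0$. Let $\nu$ be its normalization, with ergodic components $\nu_x$. Let $\xi$ be a finite Borel partition into sets of diameter less than $r$, and put $\xi_N=\bigvee_{i=-N}^{N-1}f^{-i}\xi$. By the ergodic theorem and the Shannon--McMillan--Breiman theorem,
\[
\frac1{2N}\big(S_{2N}\ph(f^{-N}x)-\log\nu(\xi_N(x))\big)\to h_{\nu_x}(f,\xi)+\int\ph\,d\nu_x\quad\text{in }L^1(\nu).
\]
Suppose that the limit is negative on a set of positive measure. By Egorov's theorem there are $\eps>0$, a set $Y$ with $\nu(Y)>0$, and arbitrarily large $N$, such that
\[
w_{2N}(f^{-N}(Y\cap V))\le e^{-\eps N}\nu(V)\quad\text{for all }V\in\xi_N\text{ meeting }Y.
\]
Cutting these sets into $O(\rho^{-2})$ pieces gives $m_{r,\rho}(Y)=0$ for every $\rho$, a contradiction. Hence almost every $\nu_x$ is an equilibrium measure. So $\nu=\mu$, and $m_r\le C\mu$.

\subsubsection{The alternative}
If $Z_n(M,r)$ decays exponentially for every $r$, then (I) holds. Otherwise, by \eqref{eqn:sub}, there is $r_0$ with $Z_N(M,r_0)\ge1$ for all $N$. We now argue as in \cite{Bow}.

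Put $r_1=r_0/3$. By \eqref{eqn:greedy} there are $(N,r_1)$-separated sets $E_N$ with $\sum_{E_N}e^{S_N\ph}\ge1$. Define $\nu_N$ as in Lemma \ref{lem:birk}, so that $\frac1N\sum_{i<N}f^i_*\nu_N\to\mu$. If $V$ has $d_n$-diameter less than $r_1$ and $i\le N-n$, then Theorem \ref{thm:count} gives
\[
\nu_N(f^{-i}V)\le Z_i(M,r_1)\,w_n(V)\,Z_{N-i-n}(M,r_1)\le C_1w_n(V).
\]
This proves \eqref{eqn:gibbs} for open $V$, and the general case follows by taking small neighborhoods. Applying \eqref{eqn:gibbs} to the closures of the members of a cover gives $m_r\ge\mu/C_1$ for $r<r_1/2$. In particular, (I) and (II) are mutually exclusive. \qed

\subsection{Expansivity: proof of Theorem \ref{thm:expansive}}

\subsubsection{Sufficiency}
Suppose that $f$ is expansive with constant $\eps$ on a Borel set $X$ of full measure. Any finite Borel partition $\xi$ into sets of $d_n$-diameter less than $\eps$ is a two-sided generator for $(f^n,\mu)$. Hence
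\[
0=nh+\int S_n\ph\,d\mu\le H_\mu(\xi)+\int S_n\ph\,d\mu\le\log\sum_{V\in\xi}w_n(V).
\]
Thus $Z_n(M,\eps)\ge1$ for all $n$, and (II) holds.

Let $r<\min(\eps,r_1)/2$, and let $K_1,K_2\subset X$ be disjoint compact sets. By compactness, there is $N$ such that no ball $B_{N,N}(x,r)$ meets both. Hence $m_r(K_1\cup K_2)=m_r(K_1)+m_r(K_2)$. Since $m_r\le C\mu$, inner regularity of $\mu$ shows that $m_r$ is additive on all Borel sets. It is therefore an invariant Borel measure between $\mu/C_1$ and $C\mu$. By ergodicity it is a multiple of $\mu$.

\subsubsection{Necessity}
Suppose that $\ph=-h$ and that \eqref{eqn:gibbs} holds. Apply Theorem \ref{thm:count} with $r=r_1/10$. We call the sets in part (c) \emph{cells}; there are at most $Ce^{hn}$ cells of length $n$. Let $X$ be the invariant set of points that visit $P$ with frequency $\mu(P)$ in both directions of time, and put
\[
T(x)=\Big\{y\in X:\sup_{n\in\ZZ}d(f^nx,f^ny)\le r\Big\}.
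\]
We claim that $T(x)$ is finite almost everywhere. The sets defined below are projections of Borel sets, and so are $\mu$-measurable.

Fix $k\in\NN$ and $\rho>0$. Let $Y$ be the set of $x$ for which $T(x)$ contains $k$ points at mutual distance at least $\rho$. Let $Y_{s,t}$ be the set of $x$ for which $T(x)\cap f^sP\cap f^{-t}P$ contains at least $k/4$ points at mutual distance at least $\rho$.

Choose a maximal subset of $Y_{s,t}$ that is $r_1/3$-separated during the time interval $[-s,t)$. Each of its points has at least $k/4$ companions $y$ as above, and these satisfy $f^{-s}y\in\GGG_{s+t}$. For large $s$ and $t$, all the points $f^{-s}y$ lie in different cells. For companions of the same point this follows from the definition of $D_{s+t}$, and for companions of different points it follows from $r_1/3-2r>r$. The maximal subset therefore has at most $4Ce^{h(s+t)}/k$ points, and \eqref{eqn:gibbs} gives
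\[
\mu(Y_{s,t})\le4CC_1/k.
\]

Now let $x\in Y$. Each of its $k$ companions lies in $f^sP\cap f^{-t}P$ for a set of pairs $(s,t)\in\NN^2$ of density $\mu(P)^2>9/16$. Hence $x\in Y_{s,t}$ for a set of pairs of lower density at least $1/3$. By Fatou's lemma, $\mu(Y)\le12CC_1/k$. Letting $\rho\to0$ and then $k\to\infty$ proves the claim.

It follows that the invariant measurable function
\[
x\mapsto\inf_{y\in X\setminus\{x\}}\ \sup_{n\in\ZZ}d(f^nx,f^ny)
\]
is positive almost everywhere. By ergodicity it is almost everywhere a positive constant, so $f$ is expansive $\mu$-almost everywhere. \qed

\subsection{Homoclinic pairs: proof of Corollary \ref{cor:twins}}
Suppose that (II) holds. Take homoclinic points $x\ne y$ as in the statement, whose orbits are $r_1/4$-close, and a horseshoe $K$ containing $p$, $x$, and $y$.

By \cite[Theorem 3.5]{BCS1}, there is a H\"older coding by an irreducible countable Markov shift, such that $\mu$ lifts to the measure of maximal entropy of the shift and $K$ is the image of a compact invariant set. The lifted measure gives a cylinder of length $n$ the mass $e^{-hn}$, times a positive factor depending only on its first and last symbols. Hence for each $\rho>0$ there is $c>0$ such that
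\[
\mu(B_{0,n}(z,\rho))\ge ce^{-hn}\quad\text{for all }z\in K\text{ and }n\in\NN.
\]

Put $\rho=d(x,y)/10$. By shadowing in $K$, there is $N$ such that every word in $\{x,y\}^k$ is followed within $\rho$ by an orbit segment in $K$ of length $kN$, making one homoclinic excursion for each letter. The $2^k$ corresponding Bowen balls of radius $\rho$ are disjoint, and their union has $d_{kN}$-diameter less than $r_1$. Then \eqref{eqn:gibbs} gives $2^kc\le C_1$ for all $k$, which is impossible. \qed

\end{document}
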